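\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{mechanism}[theorem]{Mechanism}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A Random Line Is Enough to Ruin Simple Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer who is unsure what kind of item is on sale may learn something about it from a third party. Cai, Echenique, Fu, Ligett, Wierman and Ziani proved that this can make every item-type partition mechanism lose a factor $\Omega(\log\log n)$ in revenue, where $n$ is the number of item types. We give a short proof of their theorem, including all of its revenue estimates. The item types are the points of a finite plane, and the third party names either the true type or a random line through it. Besides the optimality of a posted price for one good, the proof uses only the inequalities of Markov and Chebyshev and the fact that two points determine a line. The same argument raises the loss to $\Omega(\log n)$, which is the largest possible order.
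\end{abstract}

\section{Introduction}

A seller often knows more about her good than the buyer does, and the buyer often has other sources to turn to. An advertising platform, for example, knows which user is about to see an ad, while the advertiser can buy partial information about that user from a data provider. The platform must then set prices without knowing what the advertiser has been told.

\citet{CEF+20} model this with one seller, one buyer, and one item that has one of $n$ types. When there is no data provider, the seller gets a constant fraction of the optimal revenue either by announcing the type and pricing it, or by hiding the type and posting one price \citep{BILW14,DPT16}. The main theorem of \citet[Theorem~4.8]{CEF+20} says that a data provider destroys this guarantee, even if the seller may split the types into arbitrary groups and price each group.\footnote{We use the numbering of the arXiv version.} In their instance, the optimal revenue without the provider is $\Theta(\log n)$, and a single price attains this order. With the provider, the optimal revenue is $\Theta(\log\log n)$, an explicit menu attains this order, and the best partition earns $\Theta(1)$.

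Their proof draws the signal from $\log_2 n$ nested partitions of the types. It imports tail estimates for heavy-tailed sums from \citet{HN12}, and controls the buyer's choice from the menu by Bernstein's inequality and a union bound. To bound the optimal revenue, it invokes the approximation theorem of \citet{BILW14} through the reduction of \citet{DPT16}.

We show that \emph{none of these tools is needed}. We identify the types with the points of a finite affine plane and use lines as signals. Three observations then do the work. First, values are bounded, and the optimal revenue can be estimated from the buyer's expected value. Second, two lines share at most one point, so a buyer who has been told one line gains little from a menu option designed for another. Third, the prior decays so fast that a fixed price for a group of types can do well only on lines through one common point. These lines are otherwise disjoint, so their total contribution is negligible.

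Section~\ref{sec:main} states the result and the construction, and Appendix~\ref{app:main} proves the three lemmas behind it in about a page. The construction has a parameter $R$. The choice $R=\log\log n$ gives the theorem of \citeauthor{CEF+20}, and the largest choice improves their gap to the tight order $\log n$. Our instance uses a highly non-uniform prior, as the model allows, whereas theirs has a uniform prior and identically distributed values. For readers who want the theorem with the original instance and the original menu as its witnesses, Appendix~\ref{app:dyadic} gives a separate short verification. Nothing else depends on that appendix.

\paragraph{Related work}
The closest work is \citet{CEF+20}. The model, the theorem, and the idea of a menu with an option for each set of types that the provider may name are theirs. We know of no other proof of their theorem, and of no earlier improvement of its gap. Their model builds on \citet{DPT16}, who relate the sale of one item of uncertain type to the sale of several items.

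Our ingredients come from the literature on selling several items, where partition mechanisms were studied by \citet{BILW14} and \citet{Rubinstein16}. \citet{HN12} showed, by truncation and Chebyshev's inequality, that bundling equal revenue items gains a logarithmic factor, and Lemma~\ref{lem:ER} is a version of their calculation. \citet{LiY13} showed that no mechanism gains more than a logarithmic factor over separate sales of independent items. Placing values at widely separated scales, with inversely proportional probabilities, is a device of \citet{BCKW10} and \citet{HN13}. Menus indexed by nearly disjoint sets also appear in earlier lower bounds, such as those of \citet{CTT19}. The last three papers use correlated values. Here values must be independent, so we put the scales in the prior and the set system in the signal.

\section{Model and preliminaries}\label{sec:prelim}

We use the model of \citet{CEF+20}. The type $i\in[n]$ of the item is drawn from a public prior $\pi$ and is seen by the seller. The buyer privately knows his values $V(1),\dots,V(n)$ for the possible types. They are drawn from public distributions, independently of one another and of the type. A data provider sends the buyer a signal, drawn from a public distribution that depends only on the type. The seller does not see the signal.

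The seller may commit to any protocol. Each strategy of the buyer then determines, for each type $i$, a probability $z(i)$ of receiving the item and an expected payment $p(i)$. The buyer chooses a strategy that maximizes the posterior expectation of $z(i)V(i)-p(i)$, and he may abstain and get $0$. Our bounds hold however he breaks ties. The \emph{optimal revenue} is the supremum of the expected payment over all protocols. Logarithms are natural, and $\pi(T)=\sum_{i\in T}\pi(i)$.

\subsection{Simple mechanisms}

\begin{definition}
An \textbf{item-type partition} mechanism splits $[n]$ into groups and gives each group a price. The buyer is told which group contains the type, and may buy the item at that group's price.\footnote{If the buyer is told only the price, merge the groups that share a price.} \textbf{Item-type pricing} is the case where all groups are singletons, and \textbf{item-type bundling} is the case of one group.
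\end{definition}

The only result on mechanisms that our proofs quote is the classical optimality of a posted price for one good.

\begin{proposition}[\citet{Myerson81,RZ83}]\label{prop:myerson}
Let $v\ge 0$ be a random value. Suppose that $z(v)\in[0,1]$ and $p(v)\in\mathbb{R}$ satisfy $vz(v)-p(v)\ge\max\{0,\,vz(v')-p(v')\}$ for all possible values $v,v'$. Then $\E[p(v)]\le\sup_{x\ge0}x\,\Pb[v\ge x]$.
\end{proposition}

\subsection{The capped equal revenue distribution}

\begin{definition}
A random variable $Y$ is \textbf{equal revenue (ER)} if $\Pb[Y\ge x]=1/x$ for all $x\ge1$. For $q\ge1$, we call $\min(Y,q)$ an \textbf{ER variable capped at $q$}.
\end{definition}

\begin{lemma}\label{lem:ER}
Let $W$ be an ER variable capped at $q$, and let $\mu=1+\log q$.
\begin{enumerate}
\item[(a)] $x\,\Pb[W\ge x]\le1$ for all $x\ge0$. Also $\E[W]=\mu$ and $\E[W^2]\le 2q$.
\item[(b)] If $N\ge q\ge21$, then a sum of $N$ independent copies of $W$ exceeds $N\mu/2$ with probability at least $1/2$.
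\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is immediate, and the two moments are $1+\int_1^q dx/x$ and $1+\int_1^q2\,dx$. In (b) we have $\mu\ge4$, so Chebyshev's inequality bounds the failure probability by $2qN/(N\mu/2)^2\le 8/\mu^2\le1/2$.
\end{proof}

\section{Partition mechanisms in the presence of a data provider}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $q\ge23$ be a prime power, let $n=q^2$ and $\mu=1+\log q$, and let $1\le R\le\mu$. There are a market with $n$ item types and a data provider for which every item-type partition mechanism earns at most a $16/R$ fraction of the optimal revenue. In detail:
\begin{itemize}
\item Without the provider, the optimal revenue is at most $\mu$, and item-type bundling earns at least $\mu/4$.
\item With the provider, the optimal revenue is at most $R+1$, and Mechanism~\ref{mech:lines} earns at least $R/8$. The best item-type partition mechanism earns between $1$ and $2$.
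\end{itemize}
\end{theorem}

Since $\mu=\Theta(\log n)$, the choice $R=\log\log n$ gives every estimate in Theorem~4.8 of \citet{CEF+20}. The choice $R=\mu$ gives a gap of $\Omega(\log n)$. No larger order is possible, because item-type pricing always earns an $\Omega(1/\log n)$ fraction of the optimal revenue (\citealp{LiY13}; \citealp[Corollary~4.1]{CEF+20}). The same orders hold for every large $n$: take $q$ to be the largest power of two with $q^2\le n$, and give the surplus types prior probability zero.

The construction uses the affine plane $\mathbb{F}_q^2$. It has $q^2$ points and $q(q+1)$ lines. Each line has $q$ points, each point lies on $q+1$ lines, and two distinct lines share at most one point.

\begin{construction}\label{con:plane}
The item types are the points of $\mathbb{F}_q^2$, numbered $1,\dots,n$ in any order. Let $W_1,\dots,W_n$ be independent ER variables capped at $q$. The prior and the values are
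\[
\pi(i)\propto(n+1)^{-i},\qquad V(i)=\frac{W_i}{n\,\pi(i)}.
\]
With probability $\alpha=R/\mu$, the provider names a uniformly random line through the true type. Otherwise he names the type itself.
\end{construction}

A line $\ell$ is named with probability $\alpha\pi(\ell)/(q+1)$. It is equally likely to be named under each of its points, so the buyer's posterior is then $\pi$ conditioned on $\ell$. Write $W(T)=\sum_{i\in T}W_i$. To a buyer whose belief is $\pi$ conditioned on a set $T$, the right to receive the item whenever its type lies in $A$ is worth
\begin{equation}\label{eq:value}
\sum_{i\in A\cap T}\frac{\pi(i)}{\pi(T)}\,V(i)=\frac{W(A\cap T)}{n\,\pi(T)}.
\end{equation}
The seller's menu charges a quarter of the mean of this quantity for $A=T=\ell$.

\begin{mechanism}\label{mech:lines}
The menu has one option for each line $\ell$: pay $P_\ell=\dfrac{q\mu}{4n\,\pi(\ell)}$ in advance, and receive the item if and only if its type lies on $\ell$. The buyer takes at most one option.
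\end{mechanism}

Theorem~\ref{thm:main} is the conjunction of the following three lemmas about Construction~\ref{con:plane}. They are proved in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:none}
Without the provider, the optimal revenue is at most $\mu$, and item-type bundling earns at least $\mu/4$.
\end{lemma}

\begin{lemma}\label{lem:partition}
With the provider, the best item-type partition mechanism earns at least $1$ and at most $1+\frac{2R}{q+1}\le2$.
\end{lemma}

\begin{lemma}\label{lem:menu}
With the provider, Mechanism~\ref{mech:lines} earns at least $R/8$, and the optimal revenue is at most $R+1$.
\end{lemma}

\section{The incentives of the data provider}

\citet[Theorem~5.1]{CEF+20} show that a provider who sells his signal maximizes his own revenue by disclosing everything he observes. We may take his observation in Construction~\ref{con:plane} to be exactly the point or line that he names. Theorem~\ref{thm:main} therefore applies to a revenue-maximizing provider, as the original theorem does.

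\section{Concluding remarks}

With a data provider, the worst-case ratio between the optimal revenue and that of item-type partitioning is $\Theta(\log n)$. In our instance, the freedom to choose a partition improves on item-type pricing by only a factor $1+o(1)$. The rapidly decaying prior is essential to our argument, and we leave open whether a uniform prior permits a gap of larger order than $\log\log n$.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:none}]
Since the buyer may abstain, the revenue is at most his expected value for the item, which is $\sum_i\pi(i)\,\E[V(i)]=\mu$. Under bundling he values the item at $W([n])/n$. By Lemma~\ref{lem:ER}(b), he accepts the price $\mu/2$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Pricing each type $i$ at $1/(n\pi(i))$ sells almost surely and earns $1$.

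For the upper bound, fix a group $G$ with price $P\ge0$. For nonempty $T\subseteq G$, put
\[
x(T)=nP\,\pi(T),\qquad r(T)=x(T)\,\Pb[W(T)\ge x(T)].
\]
By \eqref{eq:value}, a buyer whose belief is $\pi$ conditioned on $T$ buys only if $W(T)\ge x(T)$, so his expected payment is at most $r(T)/(n\pi(T))$. The provider names a given $i\in G$ with probability $(1-\alpha)\pi(i)$, and then $T=\{i\}$. With probability $\alpha\pi(\ell\cap G)/(q+1)$, the type is in $G$ and the provider names the line $\ell$, and then $T=\ell\cap G$. Hence the revenue from $G$ is at most
\begin{equation}\label{eq:group}
\frac{1-\alpha}{n}\sum_{i\in G}r(\{i\})+\frac{\alpha}{n(q+1)}\sum_{\ell:\,\ell\cap G\ne\emptyset}r(\ell\cap G).
\end{equation}
Lemma~\ref{lem:ER}(a) gives $r(\{i\})\le1$. Call a line $\ell$ \emph{profitable} if $T=\ell\cap G$ has $r(T)>1$. For such a line,
\[
|T|\ge2\qquad\text{and}\qquad 1<x(T)\le n,
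\]
where the last inequality holds because $W(T)$ never exceeds $q\cdot q=n$.

The sets $T$ of all profitable lines have the same smallest element. Indeed, the prior satisfies $\pi(i)>n\sum_{j>i}\pi(j)$ for every $i$. If two such sets had $\min T<\min T'$, we would get $x(T)>n\,x(T')>n$, a contradiction.

Call this common element $g$. Distinct lines through $g$ share no other point, so the sets $T\setminus\{g\}$ are disjoint subsets of $G$. By Markov's inequality and $|T|\ge2$,
\[
r(T)\le\mu|T|\le2\mu\,|T\setminus\{g\}|.
\]
The profitable lines therefore contribute at most $2\mu|G|$ to the second sum in \eqref{eq:group}. At most $(q+1)|G|$ other lines meet $G$, and each contributes at most $1$. So \eqref{eq:group} is at most $\frac{|G|}{n}\bigl(1+\frac{2\alpha\mu}{q+1}\bigr)$. To finish, sum over the groups and note that $2\alpha\mu=2R\le2\mu\le q+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
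Suppose the provider names the line $\ell$, and measure the buyer's utility in units of $1/(n\pi(\ell))$. By \eqref{eq:value}, option $\ell$ gives utility $W(\ell)-q\mu/4$. By Lemma~\ref{lem:ER}(b), this exceeds $q\mu/4\ge q$ with probability at least $1/2$. Any other option covers at most one point of $\ell$, and so gives utility at most $q$. Thus he pays $P_\ell$ with probability at least $1/2$. Payments are never negative, so the revenue is at least
\[
\sum_\ell\frac{\alpha\,\pi(\ell)}{q+1}\cdot\frac{P_\ell}{2}
=q(q+1)\cdot\frac{\alpha\,q\mu}{8n(q+1)}=\frac R8 .
\]

Now consider any mechanism. The event that a line is named is independent of the type and the values. The revenue from this event is therefore at most $\alpha$ times the buyer's expected value, that is, at most $\alpha\mu=R$. If the type $i$ is named instead, the buyer's utility is $z(i)V(i)-p(i)$. Condition on his other values, which are independent of $V(i)$. Proposition~\ref{prop:myerson} and Lemma~\ref{lem:ER}(a) then bound his expected payment by $1/(n\pi(i))$. These signals contribute at most $\sum_i(1-\alpha)\pi(i)/(n\pi(i))\le1$.
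\end{proof}

\section{The original instance}\label{app:dyadic}

The proof of Theorem~\ref{thm:main} is complete. Here we also verify the estimates for Construction~4.9 and Mechanism~4.12 of \citet{CEF+20}, using only Section~\ref{sec:prelim}.

In that instance $n=2^m$, the prior is uniform, and the values are independent uncapped ER variables. A \emph{block of level $k$}, for $1\le k\le m$, is a set $\{(j-1)2^k+1,\dots,j2^k\}\subseteq[n]$. The provider independently draws $K\in[m]$ with $\Pb[K\ge k]=1/k$, and names the block of level $K$ that contains the type. For each block, the menu sells the right to receive the item whenever its type lies in that block, at price $(k\log2)/8$ if the level is $k$. Note that $\E[K]=\sum_{k\le m}1/k=\Theta(\log\log n)$.

\paragraph{Bundling and the menu}
By Lemma~\ref{lem:ER}(b) with $q=N$, an average of $N\ge21$ values exceeds $(1+\log N)/2$ with probability at least $1/2$. So bundling earns $\Omega(\log n)$ without the provider.

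Suppose the provider names a block of level $k\ge6$. In place of a union bound over all its sub-blocks, look only at its two halves. With probability at least $1/4$, both have average value above $(k\log2)/2$, so each contributes more than $(k\log2)/4$ to the buyer's value for the block. Abstaining, or taking any cheaper option, forfeits an entire half and saves at most $(k\log2)/8$. The buyer therefore pays at least $(k\log2)/8$. The menu earns at least $\frac{\log2}{32}(\E[K]-5)=\Omega(\log\log n)$.

\paragraph{Item-type partitioning}
This step follows \citet{CEF+20}, with the tail estimate of \citet{HN12} derived in place. Bundling at price $1$ earns $1$. For the upper bound, condition on the type, and suppose its group has price $P>16$. We have $\Pb[K>P/3]\le3/P$. Given any $K\le P/3$, the buyer's value is an average of $N\le2^K$ values, so $\log N\le P/4$. Capping these values at $NP$ changes the average with probability at most $1/P$. By Lemma~\ref{lem:ER}(a), the capped average has mean $1+\log P+\log N\le P/2$ and variance at most $2P$. By Chebyshev's inequality, it reaches $P$ with probability at most $8/P$. The item thus sells with probability at most $12/P$, and no item-type partition mechanism earns more than $16$.

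\paragraph{The optimal revenue}
We condition on everything but the largest value, an idea used by \citet{Ronen01} and \citet{CDW16}. Fix a signal after which the buyer's belief is uniform on a set $B$ of $N\ge2$ types. Condition on the index $t\in B$ of his largest value in $B$, and on all values except $V(t)$. Let $M$ and $S$ be the maximum and the sum of the values in $B\setminus\{t\}$. Then $V(t)/M$ is an ER variable. If $\bar p$ denotes his expected payment, his utility is
\[
z(t)\,\frac{V(t)}N-\Bigl(\bar p-\frac1N\sum_{i\in B\setminus\{t\}}z(i)V(i)\Bigr).
\]
Apply Proposition~\ref{prop:myerson} to the value $V(t)/N$, with the term in parentheses as the payment. That term has conditional mean at most $M/N$, so $\bar p$ has conditional mean at most $(M+S)/N\le2S/N$. A value equal to $x$ is exceeded by another value in $B$ with probability at most $\min(1,N/x)$. Hence
\[
\frac{\E[S]}{N}\le\int_1^\infty x\,\min\Bigl(1,\frac Nx\Bigr)\frac{dx}{x^2}=1+\log N .
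\]
Taking $B=[n]$ bounds the optimal revenue without the provider by $2+2\log n$. Averaging over the signals, with $N=2^K$, bounds it with the provider by $2+2\,\E[K]\log2=O(\log\log n)$. \qed

\end{document}
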